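\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n}_{+}}

\begin{document}
\title[A short proof of a Liouville theorem on $\Rp$]{A short proof of the Liouville theorem for critical order H\'{e}non-Lane-Emden equations on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier problem of critical order
\[
\begin{cases}
(-\Delta)^{\frac{n}{2}}u=|x|^{a}u^{p},\quad u\geq0 & \text{in } \Rp,\\
u=\Delta u=\cdots=\Delta^{\frac{n}{2}-1}u=0 & \text{on } \partial\Rp,
\end{cases}
\]
with $n\geq2$ even and $1<p<\infty$. Dai and Qin proved that $u\equiv0$ when $a\geq0$. We give a short self-contained proof, valid for all $a>-n$. A single test function turns the problem into an integral equation. The radial derivative of its kernel is antisymmetric and has the sign of $|y|-|x|$. This bounds from below the $L^{p+1}$ means of a positive solution over large hemispheres, and Minkowski's inequality then leads to a contradiction. The proof uses no super poly-harmonic properties, no moving or scaling spheres and no iteration. It also gives the Liouville theorem of Dai and Qin for the integral equation in its whole range $n\geq1$, $p\geq1$, $a>-n$.
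\end{abstract}

\maketitle
{\small {\bf Keywords:} Liouville theorems; Critical order; H\'{e}non-Lane-Emden equations; Navier problems; Monotonicity formula.}

\section{Introduction}

\subsection{Liouville theorems on $\Rp$}

The subject of this paper is the Navier problem
\begin{equation}\label{PDE}
\begin{cases}
(-\Delta)^{\frac{n}{2}}u=|x|^{a}u^{p},\quad u\geq0 & \text{in } \Rp,\\
u=\Delta u=\cdots=\Delta^{\frac{n}{2}-1}u=0 & \text{on } \partial\Rp,
\end{cases}
\end{equation}
on the half space $\Rp=\{x\in\R^{n}\,|\,x_{n}>0\}$ of even dimension $n\geq2$. By a classical solution we mean one in $C^{n}(\Rp)\cap C^{n-2}(\overline{\Rp})$. Nothing is assumed at infinity.

The equation $(-\Delta)^{m}u=|x|^{a}u^{p}$ carries the name of H\'{e}non if $a>0$, of Lane and Emden if $a=0$, and of Hardy if $a<0$. Its order is called critical when $2m=n$, in which case the fundamental solution is logarithmic. Nonexistence theorems in $\R^{n}$ and $\Rp$ are what the blow-up method \cite{GS} requires in order to give a priori estimates in bounded domains.

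In $\R^{n}$, the critical order case was treated by Bidaut-V\'{e}ron and Giacomini \cite{BG} for $n=2$ and by Chen, Dai and Qin \cite{CDQ} for $n\geq4$. Ng\^{o} and Ye \cite{NY} later gave a proof by test functions. On $\Rp$, Navier problems of order $2m<n$ were studied by Chen, Fang and Li \cite{CFL}, by Dai and Qin \cite{DQ0}, who introduced the method of scaling spheres, and by Dai, Qin and Zhang \cite{DQZ}. Problem \eqref{PDE} was settled for all $a\geq0$ and $p>1$ by Dai and Qin \cite{DQ}, and they carried their method over to more general domains in \cite{DQ2}. Every proof of their theorem that we know of uses scaling spheres. The short argument of \cite{NY} does not suffice on $\Rp$: testing with $x_{n}$ times a cut-off bounds the integral of $x_{n}|x|^{a}u^{p}$ over a half ball of radius $R$ by $CR^{1-\frac{n+a}{p-1}}$, which is inconclusive for $p>n+a+1$.

Our aim is to give a simpler proof. As in \cite{DQ}, we pass through the integral equation
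\begin{equation}\label{IE}
u(x)=C_{n}\int_{\Rp}G(x,y)|y|^{a}u^{p}(y)\,dy,\qquad G(x,y):=\ln\frac{|\bar{x}-y|}{|x-y|}.
\end{equation}
Here $\bar{x}:=(x_{1},\dots,x_{n-1},-x_{n})$, and $C_{n}>0$ is the constant for which $C_{n}\ln\frac{1}{|x|}$ is a fundamental solution of $(-\Delta)^{\frac{n}{2}}$.

\begin{thm}\label{thmRep}
Let $n\geq2$ be even, $a>-n$ and $p>1$. Every classical solution of \eqref{PDE} satisfies \eqref{IE}.
\end{thm}

The next statement is Theorem 1.4 of \cite{DQ}.

\begin{thm}\label{thmIE}
Let $n\geq1$, $a>-n$ and $p\geq1$. The only nonnegative solution of \eqref{IE} in $C(\overline{\Rp})$ is $u\equiv0$.
\end{thm}

Together, these two theorems give the main result.

\begin{thm}\label{thmPDE}
Let $n\geq2$ be even, $a>-n$ and $p>1$. The only classical solution of \eqref{PDE} is $u\equiv0$.
\end{thm}

\begin{rem}
For $a\geq0$, Theorem \ref{thmPDE} is the main theorem (Theorem 1.6) of \cite{DQ}, which is applied there to a priori estimates and existence in bounded domains. The range $-n<a<0$ needs no separate argument. We do not treat the general nonlinearities $f(x,u)$ of \cite[Section 1.3]{DQ}.
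\end{rem}

\subsection{The method and its relation to earlier work}

The proof in \cite{DQ} has four parts. First, the inequalities $(-\Delta)^{i}u\geq0$ are derived from spherical averages, a rescaling and an infinite iteration. Second, \eqref{IE} is obtained from Green's functions of half balls and a composition formula for Green's functions of different orders. Third, $u$ is shown to increase along rays, by a continuation argument based on the Kelvin transform and the Hardy-Littlewood-Sobolev inequality. Fourth, the resulting lower bound is improved until it contradicts \eqref{IE}.

We replace the first two parts by one test function, namely $G(x,\cdot)$ times a cut-off, and H\"{o}lder's inequality. We replace the last two by the explicit formula \eqref{K} for $x\cdot\nabla_{x}G$ and Minkowski's inequality. The formula shows at once that
\[
R\longmapsto R^{-(n+a)}\int_{\Rp\cap\{|x|<R\}}|x|^{a}u^{p+1}\,dx
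\]
is nondecreasing, and this averaged monotonicity is all that is needed.

Several of the ingredients are known. Powers of cut-offs are used as in Mitidieri and Pohozaev \cite{MP}. The idea of reaching an integral equation without super poly-harmonic properties comes from Caristi, D'Ambrosio and Mitidieri \cite{CDM} and from \cite{NY}; Section 2 is a half space version of it. Pohozaev identities for logarithmic kernels, obtained by exchanging the variables in a double integral, appear in Xu \cite{Xu}; see also Li \cite{Li}. Localized identities of this kind for Riesz kernels underlie the recent preprints \cite{OAI,MW,Le} on the Lane-Emden conjecture and its variants in $\R^{n}$. Estimating the boundary term of a Pohozaev identity only on well-chosen spheres is the strategy of Serrin and Zou \cite{SZ} and Souplet \cite{S}. Our estimate \eqref{means} is in the spirit of the work of Gardiner \cite{Ga} and Mizuta \cite{Mi} on $L^{q}$ means of Green potentials, and the closing inequality \eqref{min} is standard (see e.g.\ \cite[Section 4]{Le}). What we add is the observation that, for the kernel $G$ and half balls centered at $0$, the interaction of the half ball with itself cancels and its interaction with the exterior has a sign. Hence neither interaction has to be estimated as $R\to\infty$.

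Theorem \ref{thmRep} is proved in Section 2 and Theorem \ref{thmIE} in Section 3. Throughout,
\[
f(y):=C_{n}|y|^{a}u^{p}(y),\qquad b:=n+a>0,\qquad B_{R}^{+}:=B_{R}(0)\cap\Rp .
\]
Since $u$ is continuous up to the boundary and $a>-n$, we have $f\in L^{1}(B_{R}^{+})$ for all $R$. The letters $C$ and $c$ stand for positive constants that are independent of $R$, while $C_{R}$ may depend on $R$.

\section{From the PDE to the IE}

This section contains the proof of Theorem \ref{thmRep}. We start with three bounds that hold for all $n\geq1$ and all distinct $x,y\in\Rp$:
\begin{equation}\label{G}
\frac{2x_{n}y_{n}}{|\bar{x}-y|^{2}}\leq G(x,y)\leq\frac{2x_{n}y_{n}}{|x-y|^{2}},\qquad G(x,y)\leq\frac{2y_{n}}{|x-y|}.
\end{equation}
They follow from $1-\frac1t\leq\ln t\leq t-1$, because $|\bar{x}-y|^{2}=|x-y|^{2}+4x_{n}y_{n}$ and $|\bar{x}-y|=|x-\bar{y}|\leq|x-y|+2y_{n}$.

\medskip

\emph{Step 1. Odd test functions.} Let $\varphi\in C_{c}^{\infty}(\R^{n})$ be odd, by which we mean $\varphi(\bar{y})=-\varphi(y)$. We claim that
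\begin{equation}\label{weak}
\int_{\Rp}f\varphi\,dy=C_{n}\int_{\Rp}u\,(-\Delta)^{\frac{n}{2}}\varphi\,dy.
\end{equation}
Let $v=\Delta^{i}u$ with $0\leq i\leq\frac{n}{2}-1$. Take a smooth $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, multiply $\Delta v$ by $\chi(y_{n}/\varepsilon)\varphi$ and integrate by parts twice. Since $|\varphi|\leq C|y_{n}|$, the terms of $\Delta\big(\chi(y_{n}/\varepsilon)\varphi\big)$ in which $\chi$ is differentiated are $O(1/\varepsilon)$. They are supported in a set of measure $O(\varepsilon)$, on which $v\to0$ uniformly by the boundary condition. Letting $\varepsilon\to0$ gives $\int_{\Rp}\varphi\Delta v=\int_{\Rp}v\Delta\varphi$. As $\Delta\varphi$ is again odd, $\frac n2$ applications of this identity prove \eqref{weak}.

\medskip

\emph{Step 2. Testing with the Green's function.} Fix $x\in\Rp$; constants in this step may depend on $x$. Fix an integer $k\geq\frac{np}{p-1}$ and a smooth, radial, radially nonincreasing $\psi\geq0$ with $\psi=1$ on $B_{1}(0)$ and $\{\psi>0\}=B_{2}(0)$. For $R\geq2|x|$ put
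\[
\psi_{R}:=\psi(\cdot/R),\qquad \varphi:=\psi_{R}^{k}\,G(x,\cdot),\qquad A:=\{y\in\R^{n}\,|\,R<|y|<2R\}.
\]
Then $\varphi$ is odd and $C_{n}(-\Delta)^{\frac{n}{2}}\varphi=\delta_{x}-\delta_{\bar{x}}+E$, where $E$ is smooth, odd and zero outside $A$. Apply \eqref{weak} to the convolutions of $\varphi$ with radial mollifiers. Since $u$ and $f$ are continuous near $x$, we get in the limit
\begin{equation}\label{I}
I(R):=\int_{\Rp}G(x,y)\psi_{R}^{k}(y)f(y)\,dy=u(x)+\int_{A\cap\Rp}uE\,dy.
\end{equation}

We now estimate $E$. The mean value theorem on the segment from $x$ to $\bar{x}$ gives $|\partial_{y}^{\beta}G(x,y)|\leq CR^{-1-|\beta|}$ for $y\in A$ and $|\beta|\leq n+1$. By the Leibniz rule,
\[
E=\psi_{R}^{k-n}\Psi\quad\text{in } A,\qquad \Psi(y)=\sum_{|\beta|\leq n}R^{|\beta|-n}P_{\beta}(y/R)\,\partial_{y}^{\beta}G(x,y),
\]
where the $P_{\beta}$ are polynomials in $\psi$ and its derivatives. Hence $|\nabla\Psi|\leq CR^{-n-2}$ in $A$. Being odd, $\Psi$ vanishes where $y_{n}=0$, and each $y\in A\cap\Rp$ is joined to this hyperplane by a circular arc in $A$ of length at most $\frac{\pi}{2}y_{n}$. So $|\Psi(y)|\leq CR^{-n-2}y_{n}$. The lower bound in \eqref{G} and the inequality $k-n\geq k/p$ now give
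\[
|E(y)|\leq CR^{-n}\psi_{R}^{k/p}(y)\,G(x,y),\qquad y\in A\cap\Rp.
\]
We insert this in \eqref{I} and use H\"{o}lder's inequality for the measure $G(x,y)\,dy$, which gives $A\cap\Rp$ mass at most $CR^{n-1}$. The result is
\[
|I(R)-u(x)|\leq CR^{-n}\big(R^{-a}I(R)\big)^{\frac1p}\big(R^{n-1}\big)^{1-\frac1p}=CR^{-\frac{b+p-1}{p}}I(R)^{\frac1p}.
\]
Since $p>1$ and $b>0$, it follows that $I(R)$ stays bounded as $R\to\infty$, and then that $I(R)\to u(x)$. By monotone convergence, $I(R)\to\int_{\Rp}G(x,y)f(y)\,dy$. Theorem \ref{thmRep} is proved. \qed

\section{The proof of Theorem \ref{thmIE}}

Assume that $u\in C(\overline{\Rp})$ is a nonnegative solution of \eqref{IE} other than $0$. Since $G>0$, we have $u>0$ in $\Rp$. Let $S^{+}:=\{\theta\in\Rp\,|\,|\theta|=1\}$ and
\[
h(r):=\int_{S^{+}}u^{p+1}(r\theta)\,d\theta,\qquad H(R):=\frac{b}{R^{b}}\int_{0}^{R}r^{b-1}h(r)\,dr.
\]

\emph{(i)} Let $n\geq2$. Only this case is needed for Theorem \ref{thmPDE}.

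\medskip

\emph{Step 1. A lower bound for the means over hemispheres.} The identity $2x\cdot(x-y)=|x-y|^{2}+|x|^{2}-|y|^{2}$, used for $y$ and for $\bar{y}$, gives
\begin{equation}\label{K}
K(x,y):=x\cdot\nabla_{x}G(x,y)=\frac{2x_{n}y_{n}\,\big(|y|^{2}-|x|^{2}\big)}{|x-y|^{2}\,|\bar{x}-y|^{2}}.
\end{equation}
Thus $K(x,y)=-K(y,x)$, and $K(x,y)>0$ if $|y|>|x|$.

We first check that the integrals below converge absolutely. By \eqref{G} and $4x_{n}y_{n}\leq|\bar{x}-y|^{2}$, we have $|K|\leq\frac{|x|+|y|}{|x-y|}\min\{1,G\}$. Splitting the integral at $|y|=2|x|$, we find for $x\in B_{R}^{+}$ that
\begin{equation}\label{abs}
\int_{\Rp}|K(x,y)|f(y)\,dy\leq3u(x)+C_{R}\int_{|y|<2|x|}\frac{|x|\,|y|^{a}}{|x-y|}\,dy\leq C_{R}.
\end{equation}
Indeed, the last integral is finite because $n\geq2$ and $a>-n$, and by scaling it equals $C|x|^{b}$.

Put $w(x):=\int_{\Rp}K(x,y)f(y)\,dy$. By \eqref{abs} and Fubini's theorem, $u(s\theta)-u(r\theta)=\int_{r}^{s}w(t\theta)\frac{dt}{t}$ for $0<r<s$ and $\theta\in S^{+}$. So $u$ is locally Lipschitz on each open ray, with $r\partial_{r}u=w$ almost everywhere on it. Now integrate $fw$ over $B_{R}^{+}$. The contribution of $B_{R}^{+}\times B_{R}^{+}$ vanishes by antisymmetry, and therefore
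\[
\int_{B_{R}^{+}}fw\,dx=\int_{B_{R}^{+}}\int_{\Rp\setminus B_{R}^{+}}K(x,y)f(x)f(y)\,dy\,dx\geq0.
\]
On the other hand, polar coordinates and an integration by parts in $r$ give
\[
\frac{p+1}{C_{n}}\int_{B_{R}^{+}}fw\,dx=\int_{S^{+}}\int_{0}^{R}r^{b}\,\partial_{r}\big[u^{p+1}(r\theta)\big]\,dr\,d\theta=R^{b}\big(h(R)-H(R)\big).
\]
Hence
\begin{equation}\label{mono}
h(R)\geq H(R)\qquad\text{for all } R>0.
\end{equation}
Since $RH'(R)=b\big(h(R)-H(R)\big)$, the function $H$ is nondecreasing, and so
\begin{equation}\label{lower}
h(R)\geq H(1)>0\qquad\text{for all } R\geq1.
\end{equation}

\medskip

\emph{Step 2. From the means to a contradiction.} Let $q:=p+1$, and let $D$ be the closed ball of radius $\frac12$ centered at $(0,\dots,0,1)$. We claim that, uniformly in $y\in\Rp$ and $z\in D$,
\begin{equation}\label{kernel}
\int_{1}^{2}\Big(\int_{S^{+}}G^{q}(r\theta,y)\,d\theta\Big)^{\frac1q}dr\leq\frac{Cy_{n}}{1+|y|^{2}}\leq CG(z,y).
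\end{equation}
The second inequality follows from \eqref{G}, and so does the first if $|y|\geq4$. If $|y|<4$, choose a unit vector $e$ orthogonal to $y$. For $r\geq1$, the distance $|r\theta-y|$ is at least $\big|r-|y|\big|$ and at least $|\theta\cdot e|$. The last bound in \eqref{G} then gives
\[
G(r\theta,y)\leq2y_{n}\,\big|r-|y|\big|^{\frac{1}{2q}-1}\,|\theta\cdot e|^{-\frac{1}{2q}}.
\]
This proves \eqref{kernel}, since $|\theta\cdot e|^{-\frac12}$ is integrable on the unit sphere and $|t|^{\frac{1}{2q}-1}$ is integrable on $(-3,3)$.

Let $\mu(R):=\min_{z\in D}u(Rz)>0$. As $G$ is invariant under dilations, $u(Rx)=\int_{\Rp}G(x,y/R)f(y)\,dy$. Minkowski's integral inequality and \eqref{kernel} therefore yield
\begin{equation}\label{means}
\int_{1}^{2}h(Rr)^{\frac1q}\,dr\leq C\min_{z\in D}\int_{\Rp}G(z,y/R)f(y)\,dy=C\mu(R).
\end{equation}
In view of \eqref{lower}, we obtain $\mu(R)\geq c$ for all $R\geq1$. But $G\geq c$ on $D\times D$ by \eqref{G}, so the integral equation also gives
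\begin{equation}\label{min}
\mu(R)\geq c\int_{RD}f(y)\,dy\geq cR^{b}\mu(R)^{p}.
\end{equation}
Since $p\geq1$, we conclude that $1\geq cR^{b}\mu(R)^{p-1}\geq cR^{b}$ for all $R\geq1$, which is impossible. This proves Theorem \ref{thmIE} for $n\geq2$, and with it Theorem \ref{thmPDE}.

\medskip

\emph{(ii)} Let $n=1$, so that $S^{+}=\{1\}$ and $h=u^{p+1}$. The assumption $n\geq2$ entered only in the proofs of \eqref{mono} and of the first inequality in \eqref{kernel} for $|y|<4$. The latter now follows from the middle bound in \eqref{G} if $y\leq\frac12$, and from the local integrability of the logarithm if $\frac12<y<4$.

To prove \eqref{mono}, put $U(t):=u(e^{t})$, $F(t):=C_{1}e^{bt}U^{p}(t)$ and $T:=\ln R$. Equation \eqref{IE} becomes $U=g*F$, where
\[
g(t)=\ln\coth\frac{|t|}{2}=\sum_{j\geq1\text{ odd}}\frac{2e^{-j|t|}}{j},\qquad \widehat{g}(\xi)=\sum_{j\geq1\text{ odd}}\frac{4}{j^{2}+\xi^{2}}\leq\frac{C}{1+|\xi|}.
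\]
Let $F_{1}:=F\mathbf{1}_{(-\infty,T)}\in L^{2}(\R)$. Then $U_{1}:=g*F_{1}\in W^{1,2}(\R)$. By Plancherel's theorem $\int_{\R}F_{1}U_{1}'\,dt=0$, because $\xi\,\widehat{g}(\xi)|\widehat{F_{1}}(\xi)|^{2}$ is odd in $\xi$. The continuous function $U-U_{1}=g*(F-F_{1})$ is nondecreasing and convex on $(-\infty,T]$, because $g$ is so on $(-\infty,0)$. Hence $U$ is absolutely continuous on each interval $[-L,T]$, and
\[
\frac{C_{1}R^{b}}{p+1}\big(h(R)-H(R)\big)=\lim_{L\to\infty}\int_{-L}^{T}FU'\,dt\geq\int_{\R}F_{1}U_{1}'\,dt=0.
\]
This is \eqref{mono}. The rest of the argument in (i) applies unchanged, and Theorem \ref{thmIE} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BG} M.-F. Bidaut-V\'{e}ron and H. Giacomini, \emph{A new dynamical approach of Emden-Fowler equations and systems}, Adv. Differential Equations \textbf{15} (2010), 1033--1082.

\bibitem{CDM} G. Caristi, L. D'Ambrosio and E. Mitidieri, \emph{Representation formulae for solutions to some classes of higher order systems and related Liouville theorems}, Milan J. Math. \textbf{76} (2008), 27--67.

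\bibitem{CDQ} W. Chen, W. Dai and G. Qin, \emph{Liouville type theorems, a priori estimates and existence of solutions for critical order Hardy-H\'{e}non equations in $\R^{n}$}, arXiv:1808.06609.

\bibitem{CFL} W. Chen, Y. Fang and C. Li, \emph{Super poly-harmonic property of solutions for Navier boundary problems on a half space}, J. Funct. Anal. \textbf{265} (2013), 1522--1555.

\bibitem{DQ0} W. Dai and G. Qin, \emph{Liouville type theorems for fractional and higher order H\'{e}non-Hardy type equations via the method of scaling spheres}, arXiv:1810.02752.

\bibitem{DQ} W. Dai and G. Qin, \emph{Liouville type theorem for critical order H\'{e}non-Lane-Emden type equations on a half space and its applications}, arXiv:1811.00881. Theorem and section numbers refer to the arXiv text.

\bibitem{DQ2} W. Dai and G. Qin, \emph{Method of scaling spheres: Liouville theorems in inner or outer (unbounded or bounded) generalized radially convex domains, blowing-up analysis on domains with not necessarily $C^{1}$ boundary and other applications}, arXiv:2302.13988.

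\bibitem{DQZ} W. Dai, G. Qin and Y. Zhang, \emph{Liouville type theorem for higher order H\'{e}non equations on a half space}, Nonlinear Anal. \textbf{183} (2019), 284--302.

\bibitem{Ga} S. J. Gardiner, \emph{Growth properties of $p$th means of potentials in the unit ball}, Proc. Amer. Math. Soc. \textbf{103} (1988), 861--869.

\bibitem{GS} B. Gidas and J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{6} (1981), 883--901.

\bibitem{Le} P. Le, \emph{The polyharmonic H\'{e}non-Lane-Emden conjecture}, arXiv:2611.02448.

\bibitem{Li} M. Li, \emph{A Liouville-type theorem in conformally invariant equations}, arXiv:2306.15754.

\bibitem{MW} L. Mei and J. Wei, \emph{A proof of the fractional Lane-Emden conjecture}, arXiv:2610.10188.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and the absence of solutions of nonlinear partial differential equations and inequalities}, Tr. Mat. Inst. Steklova \textbf{234} (2001), 1--384.

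\bibitem{Mi} Y. Mizuta, \emph{Growth properties of $p$-th hyperplane means of Green potentials in a half space}, J. Math. Soc. Japan \textbf{44} (1992), no. 1.

\bibitem{NY} Q. A. Ng\^{o} and D. Ye, \emph{Existence and non-existence results for the higher order Hardy-H\'{e}non equation revisited}, arXiv:2007.09652.

\bibitem{OAI} OpenAI, \emph{The subcritical H\'{e}non-Lane-Emden conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{SZ} J. Serrin and H. Zou, \emph{Non-existence of positive solutions of Lane-Emden systems}, Differential Integral Equations \textbf{9} (1996), 635--653.

\bibitem{S} P. Souplet, \emph{The proof of the Lane-Emden conjecture in four space dimensions}, Adv. Math. \textbf{221} (2009), 1409--1427.

\bibitem{Xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. \textbf{222} (2005), 1--28.

\end{thebibliography}

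\end{document}
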